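\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{otherthm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PH}{\mathit{PH}}

\keywords{Partial hyperbolicity, ergodicity, Hopf argument, symplectic diffeomorphisms}

\begin{document}

\title[Generic Ergodicity without Center Bunching]
{Generic Ergodicity of Partially Hyperbolic Symplectomorphisms without Center Bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila, Bochi and Wilkinson that a $C^1$-generic
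partially hyperbolic symplectomorphism is ergodic. Their theory of nonuniform center bunching,
with its fake foliations and juliennes, is replaced by a one-page Hopf argument near a periodic
center disk. The proof also shows that $C^\infty$ ergodic maps are $C^1$ dense in this class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generic Ergodicity}

Fix a closed connected symplectic manifold $(M,\omega)$ of dimension $2N$, and denote by $m$
its volume, scaled to have mass one. The group $\Diff^1_\omega(M)$ of $C^1$ symplectomorphisms
carries the $C^1$ topology.

A diffeomorphism $f$ is \emph{partially hyperbolic} if $Df$ preserves a continuous splitting
$TM=E^u\oplus E^c\oplus E^s$, with $E^u$ and $E^s$ nonzero, such that for some $k\ge1$
$$
\|Df^kv^u\|>1>\|Df^kv^s\| \quad\text{and}\quad \|Df^kv^u\|>\|Df^kv^c\|>\|Df^kv^s\|
$$
whenever $v^u$, $v^c$, $v^s$ are unit vectors of the three bundles at a common point.
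We allow $E^c=0$, which is the Anosov case. Such a splitting persists, and varies continuously,
under $C^1$ perturbations. We write $\PH^1_\omega(M)$ for the open set of partially hyperbolic
elements of $\Diff^1_\omega(M)$.

\begin{thm}\label{t.main}
The ergodic elements of $\PH^1_\omega(M)$ form a dense $G_\delta$ subset.
Moreover, those of class $C^\infty$ are already dense.
\end{thm}

The first assertion is the main theorem of Avila, Bochi and Wilkinson~\cite{ABW}, and our purpose
is to give it a short proof. The second is a by-product: the smooth perturbations built in
\cite{ABW} are only shown there to be nearly ergodic.

The theorem belongs to the program of Pugh and Shub~\cite{PS00}, which seeks to derive ergodicity
from accessibility. Related results include the following.
\begin{itemize}
\item Burns and Wilkinson~\cite{BW} proved that accessible $C^2$ volume-preserving partially
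hyperbolic maps are ergodic when they are \emph{center bunched}, that is, when the nonconformality
of $Df|E^c$ is weaker than the hyperbolicity along $E^u$ and $E^s$.
\item Avila, Crovisier and Wilkinson proved that stable ergodicity is $C^1$ dense among smooth
volume-preserving partially hyperbolic maps~\cite{ACW1}. They also showed, using~\cite{ABW}, that
generic symplectomorphisms of positive metric entropy are ergodic~\cite{ACW2}.
\item Tang and Li~\cite{TL} recently proved that ergodicity is generic among all $C^1$
volume-preserving diffeomorphisms. As reported in~\cite{RH}, Burns, F.~and J.~Rodriguez Hertz,
Ures and Wilkinson have announced that it holds on a $C^r$ open and dense set of stably accessible
volume-preserving maps.
\end{itemize}
Density statements for volume-preserving maps do not pass to symplectomorphisms, which are nowhere
dense among them when $N\ge2$. We know of no earlier proof of the first assertion of
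Theorem~\ref{t.main} other than that of~\cite{ABW}.

\subsection{Ergodicity without Center Bunching}

The proof in~\cite{ABW} creates a periodic center disk with ergodic dynamics, and then propagates
ergodicity from the disk to most of the manifold. The propagation is the hard part. It rests on a
nonuniform version of the Burns--Wilkinson theory, which follows Lebesgue density points along
stable and unstable leaves by means of adapted metrics, fake foliations, Lipschitz holonomies and
juliennes \cite[Sections 2 and 5]{ABW}.

We keep the disk and discard that theory. Our criterion, Theorem~\ref{t.criterion}, says that
\emph{an accessible $C^2$ volume-preserving partially hyperbolic map is ergodic as soon as it is a
product near an ergodic periodic center disk}. It assumes nothing about bunching or Lyapunov
exponents, and its proof does not mention density points.

The reason is as follows. A forward Birkhoff average is constant on stable leaves, so its
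restriction to a transversal varies continuously in $L^1$ with the transversal. On a thin slab
around the local unstable manifold of the disk, the average is therefore nearly independent of the
stable coordinate. Symmetrically, on a thin slab around the local stable manifold it is nearly
independent of the unstable coordinate. A high iterate of the map carries the second slab exactly
onto the first, so the average nearly depends on the center coordinate alone. Ergodicity of the
disk then makes it constant. Distortion in the center direction does no harm, because the whole
disk is mapped onto itself with its measure preserved.

\subsection{Outline of the Proof of Theorem~\ref{t.main}}

Ergodicity is a $G_\delta$ condition, so only density is at stake. By Dolgopyat and
Wilkinson~\cite{DW} we may work in an open set of accessible maps. There we produce a periodic
point whose center derivative is a product of rotations, using Bochi's theorem on center
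exponents~\cite{Bo} and the ergodic closing lemma~\cite{Ar}. We then replace the rotations by
Anosov--Katok maps~\cite{AK} and apply Theorem~\ref{t.criterion}.

This scheme of perturbations, including the idea of inserting an Anosov--Katok disk, is due
to~\cite{ABW}. We carry it out in full and use no statement from that paper. Apart from textbook
facts, our inputs are the four results just cited, Zehnder's smoothing theorem and the absolute
continuity of the stable and unstable foliations. All of them are inputs of~\cite{ABW} as well.

What is new is the comparison of slabs in \S\ref{ss.hopf}. It is a form of the Hopf argument.
Transporting Birkhoff averages to the invariant manifolds of a periodic orbit is also the idea
behind the criterion of~\cite{RRTU} for hyperbolic periodic points. The final step,
\S\ref{ss.spread}, is a variant of an argument of Brin~\cite{Br}.

\subsection{Organization of the Paper}

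Section~\ref{s.box} states the criterion, and Section~\ref{s.main} deduces Theorem~\ref{t.main}
from it. The periodic point is constructed in Section~\ref{s.elliptic}. The criterion is proved in
Section~\ref{s.hopf}, which can be read right after Section~\ref{s.box}.

\section{Ergodic Boxes and an Ergodicity Criterion}\label{s.box}

Let $f$ be partially hyperbolic, with bundles of dimensions $d_u$, $d_c$, $d_s$. The bundles $E^u$
and $E^s$ are tangent to the unstable and stable foliations $\cW^u$ and $\cW^s$. The map is
\emph{accessible} if the only nonempty set that is both a union of $\cW^u$-leaves and a union of
$\cW^s$-leaves is $M$.

Consider smooth coordinates $(x,y,z)\in\R^{d_u}\times\R^{d_c}\times\R^{d_s}$ on an open set
$V\subset M$, and a subset
$$
Q=B^u\times D\times B^s\subset V.
$$
Here $B^u$ and $B^s$ are closed balls around the origin for some Euclidean norms, and $D$ is a
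compact convex set with nonempty interior. We call $Q$ an \emph{ergodic box} for $f$ if:
\begin{enumerate}
\item[(i)] on $V$, the bundle $E^s$ is transverse to the planes $\{z=\mathrm{const}\}$ and the
bundle $E^u$ is transverse to the planes $\{x=\mathrm{const}\}$;
\item[(ii)] for some $\ell\ge1$ we have $f^\ell(Q)\subset V$ and
$$
f^\ell(x,y,z)=(Ax,\,g(y),\,Cz)\quad\text{on }Q,
$$
where $A$ and $C$ are linear isomorphisms with $\|A^{-1}\|<1$ and $\|C\|<1$, and $g\colon D\to D$
preserves Lebesgue measure and is ergodic.
\end{enumerate}

\begin{thm}\label{t.criterion}
Let $f$ be a $C^2$ partially hyperbolic diffeomorphism of a closed manifold that preserves a smooth
volume. If $f$ is accessible and has an ergodic box, then $f$ is ergodic.
\end{thm}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

Fix a nonempty open set $\cU\subset\PH^1_\omega(M)$. We first find a $C^\infty$ ergodic map in
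$\cU$.

\subsection{Accessibility and Smoothing}\label{ss.access}

\begin{otherthm}[Dolgopyat and Wilkinson \cite{DW}; see also {\cite[Corollary C]{ACW2}}]\label{t.DW}
Given a partially hyperbolic splitting for $f\in\PH^1_\omega(M)$, every neighborhood of $f$
contains a nonempty open set of maps that are accessible for the continuation of this splitting.
\end{otherthm}

\begin{otherthm}[Zehnder \cite{Ze}]\label{t.Ze}
The $C^\infty$ maps are dense in $\Diff^1_\omega(M)$.
\end{otherthm}

Among all partially hyperbolic splittings of all maps in $\cU$, choose one whose center dimension
$d_c$ is least. Shrink $\cU$ so that this splitting has a continuation to all of $\cU$; from now on
$E^u$, $E^c$, $E^s$ refer to that continuation. If $d_c=0$, then $\cU$ contains a $C^\infty$ Anosov
map, which is ergodic~\cite{An}. So assume $d_c>0$, and shrink $\cU$ again so that all its elements
are accessible. By Theorem~\ref{t.criterion}, it is enough to find in $\cU$ a $C^\infty$ map with
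an ergodic box.

\subsection{Local Perturbations}

The following pasting lemma is standard (compare \cite{AM}). We recall the proof.

\begin{lemma}\label{l.paste}
\textup{(a)} For each neighborhood $\cN$ of the identity in $\Diff^1_\omega(M)$ there is $\delta>0$
with this property. If $h$ is a smooth symplectic map defined near a finite set $X$, with $h(q)=q$
and $\|Dh(q)-\Id\|<\delta$ for all $q\in X$, then $h$ agrees near $X$ with a $C^\infty$ element
of $\cN$.

\textup{(b)} Let $Q\subset\R^{2N}$ be compact and convex with nonempty interior, and let $V$ be a
neighborhood of $Q$. Let $h_j\colon Q\to\R^{2N}$ be smooth symplectic maps tending to the identity
in $C^\infty$. Then, for large $j$, they extend to symplectomorphisms supported in $V$ that tend to
the identity in $C^\infty$.
\end{lemma}

\begin{proof}
In Darboux coordinates, a symplectic map $(\xi,\eta)\mapsto(\xi',\eta')$ that is $C^1$-close to the
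identity is described by a generating function $G(\xi,\eta')$, through
\begin{equation}\label{e.gen}
dG=(\eta-\eta')\cdot d\xi+(\xi'-\xi)\cdot d\eta'.
\end{equation}
Conversely, a compactly supported $C^2$-small function $G$ defines a symplectomorphism that is
$C^1$-close to the identity and is supported in the support of $G$.

(a) Work in one of finitely many fixed Darboux charts, translated so that $q=0$. We have $G(0)=0$,
$dG(0)=0$ and $D^2G(0)=O(\delta)$. Let $\beta$ be a fixed bump function equal to $1$ near $0$. For
all small $r$, the function $\beta(\cdot/r)\,G$ has $C^2$ norm $O(\delta)$, with a constant
independent of $r$ and $h$. Use these functions at the points of $X$, with $r$ so small that the
supports are disjoint.

(b) For the map $h_j$, the right side of \eqref{e.gen} is a closed form on $Q$. So it is the
differential of a function $\Gamma_j(\xi,\eta)$, which we may take to tend to $0$ in $C^\infty(Q)$.
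Extend $\Gamma_j$ and $\eta'-\eta$ to functions that are supported in a fixed compact subset of $V$
and tend to $0$ in $C^\infty$ \cite[Chapter VI, Theorem 5]{St}. For large $j$, the map
$\pi_j(\xi,\eta)=(\xi,\eta')$ is then a diffeomorphism of $\R^{2N}$, and
$G=\Gamma_j\circ\pi_j^{-1}$ generates the required extension.
\end{proof}

\subsection{Creating an Ergodic Box}

By a \emph{Darboux chart at $p$} we mean a symplectic identification of a neighborhood of $p$ with
a neighborhood of $0$ in $(T_pM,\omega_p)$ whose derivative at $p$ is the identity. A linear
symplectic map is a \emph{product of rotations} if, in suitable linear symplectic coordinates, it
acts on $\R^2\times\dots\times\R^2$ by rotating each factor.

\begin{prop}\label{p.elliptic}
Some $C^\infty$ map $f\in\cU$ has a periodic point $p$, of minimal period $\ell$, with these
properties. The space $E^c_p$ is $\omega$-orthogonal to $E^u_p\oplus E^s_p$, and in a Darboux chart
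at $p$ the map $f^\ell$ is linear near the origin:
$$
f^\ell(x,y,z)=(Ax,Ry,Cz),\qquad (x,y,z)\in E^u_p\times E^c_p\times E^s_p,
$$
with $R$ a product of rotations.
\end{prop}

We prove this in Section~\ref{s.elliptic}. Ergodicity on the center disk comes from:

\begin{otherthm}[Anosov and Katok {\cite[Section 5]{AK}}; see also \cite{FS}]\label{t.AK}
Every rotation of the closed disk is a $C^\infty$ limit of weakly mixing area-preserving $C^\infty$
diffeomorphisms of the disk.
\end{otherthm}

Take $f$ and $p$ from Proposition~\ref{p.elliptic}, and choose Euclidean norms for which $A^{-1}$
and $C$ are contractions. Let $V$ be a neighborhood of $p$ so small that $f^\ell$ is linear on $V$,
that $f^i(V)\cap V=\varnothing$ for $0<i<\ell$, and that the transversality condition (i) holds on
$\overline V$. Let $Q=B^u\times D\times B^s$ be a neighborhood of the origin with
$Q\cup f^\ell(Q)\subset V$, where $D$ is a product of round disks in the planes rotated by $R$.

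A product of weakly mixing maps is ergodic. So Theorem~\ref{t.AK} provides ergodic
symplectomorphisms $g_j\colon D\to D$ tending to $R|D$ in $C^\infty$. The maps
$$
h_j(x,y,z)=(x,\,R^{-1}g_j(y),\,z)
$$
are symplectic on $Q$ and tend to the identity. Extend them by Lemma~\ref{l.paste}(b), with support
in $V$, and put $f_j=f\circ h_j$. On $V$ we have $f_j^\ell=f^\ell\circ h_j$, so
$$
f_j^\ell(x,y,z)=(Ax,\,g_j(y),\,Cz)\quad\text{on }Q.
$$
For large $j$, the map $f_j$ belongs to $\cU$ and still satisfies (i). Thus $Q$ is an ergodic box
for $f_j$, and $f_j$ is ergodic by Theorem~\ref{t.criterion}.

\subsection{Passing to a Residual Set}

By the mean ergodic theorem, $f$ is ergodic if and only if
$$
\inf_{n\ge1}\Big\|\frac1n\sum_{i=0}^{n-1}\varphi\circ f^i-\int\varphi\,dm\Big\|_{L^2(m)}=0
$$
for all $\varphi$ in a countable dense subset of $C^0(M)$. Each of these norms is continuous in
$f$, so the ergodic maps form a $G_\delta$ set. We have just seen that its $C^\infty$ elements are
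dense in $\PH^1_\omega(M)$. This proves Theorem~\ref{t.main}. \qed

\section{Proof of Proposition~\ref{p.elliptic}}\label{s.elliptic}

Periodic points of this kind are known to exist: see \cite{HT}, \cite[Section 4]{ABW} and
\cite[Proposition 3.1]{CH}. For completeness we give a proof, along the route of~\cite{ABW}. We use
a Riemannian metric of the form $\omega(\cdot,J\cdot)$, with $J$ an almost complex structure. The
\emph{exponents} of a product of $\ell$ linear maps are the numbers $\ell^{-1}\log|\mu|$, where
$\mu$ runs over its eigenvalues, counted with multiplicity.

\subsection{Small Center Exponents}

\begin{otherthm}[Bochi {\cite[Theorem C]{Bo}}]\label{t.Bo}
A generic $f\in\PH^1_\omega(M)$ has a partially hyperbolic splitting whose center Lyapunov
exponents all vanish almost everywhere.
\end{otherthm}

\begin{otherthm}[Arnaud \cite{Ar}, after Ma\~n\'e \cite{Ma}]\label{t.ECL}
Let $f\in\Diff^1_\omega(M)$. For almost every point $p$ there are $f_j\to f$ in
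$\Diff^1_\omega(M)$ such that $p$ is periodic for $f_j$, of period $\ell_j$ say, and
$\max_{0\le i\le\ell_j}d(f_j^i(p),f^i(p))\to0$.
\end{otherthm}

Fix $f\in\cU$ as in Theorem~\ref{t.Bo}. A vector outside $E^c$ grows exponentially in at least one
direction of time. So the center bundle given by that theorem is almost everywhere contained in
$E^c$, and it equals $E^c$ because $d_c$ is least. Hence the exponents of $f$ along $E^c$ vanish
almost everywhere.

\begin{lemma}\label{l.small}
For every $\eps>0$, the map $f$ is a $C^1$ limit of $C^\infty$ symplectomorphisms having a periodic
orbit whose center exponents lie in $(-\eps,\eps)$.
\end{lemma}

\begin{proof}
For $F\in\cU$ put
$$
\psi_F=\frac1k\log\max\big\{\|DF^k|E^c\|,\ \|(DF^k|E^c)^{-1}\|\big\},
$$
with $k$ so large that $\int\psi_f\,dm<\eps$. The value $\psi_F(q)$ is continuous in $(F,q)$. By
submultiplicativity of norms, the center exponents of a periodic orbit of $F$ are bounded in
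absolute value by the mean of $\psi_F$ over that orbit.

Choose $p$ as in Theorem~\ref{t.ECL} such that the Birkhoff average of $\psi_f$ at $p$ exists and
is less than $\eps$. If $p$ is periodic for $f$, take $f_j=f$; otherwise $\ell_j\to\infty$. In both
cases the mean of $\psi_{f_j}$ over the $f_j$-orbit of $p$ tends to that Birkhoff average, so it is
less than $\eps$ for large $j$. Finally, smooth $f_j$ by Theorem~\ref{t.Ze}, and restore the
periodic orbit by composing with small Hamiltonian translations near its points. The strict bound
on the exponents survives.
\end{proof}

\subsection{Adjusting the Eigenvalues}

The next lemma is a variant of one in \cite[Section 4]{ABW}, where the idea is credited to
Gourmelon.

\begin{lemma}\label{l.zero}
Let $L_i\colon T_{p_i}M\to T_{p_{i+1}}M$, $i\in\mathbb Z/\ell\mathbb Z$, be linear symplectic maps.
Suppose that $L_{\ell-1}\cdots L_0$ has at least $d$ exponents in $(-\eps,\eps)$. Then there are
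linear symplectic maps $S_i$ of $T_{p_i}M$, with $\|S_i-\Id\|\le e^\eps-1$, such that
$L_{\ell-1}S_{\ell-1}\cdots L_0S_0$ has at least $d$ zero exponents.
\end{lemma}

\begin{proof}
Let $W_0$ be the sum of the generalized eigenspaces of $L_{\ell-1}\cdots L_0$ with positive
exponent, and let $W_{i+1}=L_iW_i$. These spaces are isotropic. Denote their $\omega$-orthogonals
by $W_i^\omega$. The three successive quotients of the invariant flag
$0\subset W_i\subset W_i^\omega\subset T_{p_i}M$ carry the positive, the zero and the negative
exponents, respectively.

For $t>0$, let $S_i$ be $e^{-t}$ on $W_i$, $e^t$ on $JW_i$, and the identity on the orthogonal
complement of $W_i\oplus JW_i$. This map is symplectic and $\|S_i-\Id\|\le e^t-1$. It preserves the
flag and acts on the three quotients as the scalars $e^{-t}$, $1$, $e^t$. So inserting the $S_i$
subtracts $t$ from the positive exponents, adds $t$ to the negative ones, and keeps the zero ones.

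Take for $t$ the smallest positive exponent, and repeat with the new maps until all the exponents
originally in $(-\eps,\eps)$ have become zero. The values of $t$ used add up to less than $\eps$.
Hence the product of the corrections at each $p_i$ is within $e^\eps-1$ of the identity.
\end{proof}

\begin{lemma}\label{l.rot}
A linear symplectic map with all eigenvalues on the unit circle is a limit of products of
rotations.
\end{lemma}

\begin{proof}
A symplectic map with bounded powers is conjugate into the unitary group, so it is a product of
rotations. Write the Jordan decomposition of the given map as $Ue^Y$, where $U$ is symplectic with
bounded powers and $Y\in\mathfrak{sp}$ is nilpotent and commutes with $U$. Suppose $Y\neq0$. The
centralizer of $U$ in $\mathfrak{sp}$ is a sum of algebras $\mathfrak{sp}(2a,\R)$ and
$\mathfrak u(a,b)$. By the Jacobson--Morozov theorem \cite[Theorem 9.2.1]{CM}, it contains a copy
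of $\mathfrak{sl}(2,\R)$ in which $Y=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
For $t>0$, the element $Y_t=\left(\begin{smallmatrix}0&1\\-t&0\end{smallmatrix}\right)$ generates
a compact group in every finite-dimensional representation. So $Ue^{Y_t}$ has bounded powers, and
it tends to $Ue^Y$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.elliptic}]
Choose neighborhoods $\cU'$ of $f$ and $\cN$ of the identity such that $F\circ h\in\cU$ for all
$F\in\cU'$ and $h\in\cN$. Take $\delta$ from Lemma~\ref{l.paste}(a), and $\eps$ with
$e^\eps-1<\delta$. Lemma~\ref{l.small} gives a $C^\infty$ map $F\in\cU'$ with a periodic orbit
$p=p_0,\dots,p_{\ell-1}$ that has $d_c$ exponents in $(-\eps,\eps)$. Apply Lemma~\ref{l.zero} to
$L_i=DF(p_i)$, and let $P=L_{\ell-1}S_{\ell-1}\cdots L_0S_0$.

Let $Z$ be the sum of the generalized eigenspaces of $P$ with zero exponent. Then $\dim Z\ge d_c$,
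the space $Z$ is symplectic, and $Z^\omega$ is the sum of the other generalized eigenspaces. By
Lemma~\ref{l.rot}, we can multiply $S_0$ on the right by a symplectic map that is close to the
identity and trivial on $Z^\omega$, so that $P|Z$ becomes a product of rotations. We still have
$\|S_i-\Id\|<\delta$ for all $i$.

Let $\chi_i$ be a Darboux chart at $p_i$, and define
$h=F^{-1}\circ\chi_{i+1}^{-1}\circ L_iS_i\circ\chi_i$ near $p_i$. This map fixes $p_i$ with
derivative $S_i$, so by Lemma~\ref{l.paste}(a) we may take it to be a $C^\infty$ element of $\cN$.
Then $F\circ h\in\cU$, and its $\ell$-th power equals $P$ near $p$ in the chart $\chi_0$. The center
space of $F\circ h$ at $p$ contains $Z$ and has dimension $d_c$, so it equals $Z$. It follows that
$E^u_p\oplus E^s_p=Z^\omega$, and $F\circ h$ is the required map.
\end{proof}

\section{Proof of Theorem~\ref{t.criterion}}\label{s.hopf}

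Let $f$ be as in Theorem~\ref{t.criterion}, with ergodic box $Q=B^u\times D\times B^s\subset V$.
Given a continuous function $\varphi$, put
$$
\varphi^s=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\varphi\circ f^{i},\qquad
\varphi^u=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\varphi\circ f^{-i}.
$$
These bounded Borel functions are defined everywhere and are $f$-invariant. The first is constant
on stable leaves and the second on unstable leaves. By Birkhoff's theorem they agree almost
everywhere. We must show that they are almost everywhere constant.

\subsection{Restrictions to Transversals}

The only regularity of the foliations that we need is classical; see \cite{BP,PS72}, and
\cite{AV,BW} for the pointwise definition of partial hyperbolicity used here.

\begin{otherthm}[Absolute continuity]\label{t.ac}
Let $f$ be $C^2$ and partially hyperbolic, and let $\alpha>0$. In small foliation boxes for
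$\cW^s$, the holonomies between smooth transversals that make an angle at least $\alpha$ with the
leaves distort volume by a uniformly bounded factor. In particular, every holonomy between smooth
transversals preserves null sets. The same holds for $\cW^u$.
\end{otherthm}

Write $a(x,y)=\varphi^s(x,y,0)$ and $b(y,z)=\varphi^u(0,y,z)$.

\begin{lemma}\label{l.trace}
We have $\varphi^s(\cdot,\cdot,z)\to a$ in $L^1(B^u\times D)$ as $z\to0$, and
$\varphi^u(x,\cdot,\cdot)\to b$ in $L^1(D\times B^s)$ as $x\to0$.
\end{lemma}

\begin{proof}
By symmetry we treat only the first limit. Let $T$ be a compact neighborhood of $B^u\times D$ with
$T\times\{0\}\subset V$. By (i), the local stable leaves near $T\times\{0\}$ are graphs of bounded
slope over the $z$ coordinate. So for small $z$ and $(x,y)\in B^u\times D$, the local stable leaf
of $(x,y,z)$ meets $T\times\{0\}$ at a point $(h_z(x,y),0)$, and $h_z$ tends uniformly to the
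identity as $z\to0$. Theorem~\ref{t.ac}, applied in finitely many foliation boxes, gives a constant
$K$ independent of $z$ such that $\mathrm{Leb}(h_z^{-1}Y)\le K\,\mathrm{Leb}(Y)$ for Borel sets
$Y\subset T$.

Now $\varphi^s(\cdot,\cdot,z)=a\circ h_z$. For any continuous function $\tilde a$ on $T$,
$$
\|a\circ h_z-a\|_{L^1(B^u\times D)}\le(K+1)\,\|a-\tilde a\|_{L^1(T)}
+\|\tilde a\circ h_z-\tilde a\|_{L^1(B^u\times D)}.
$$
The first term can be made arbitrarily small by the choice of $\tilde a$, and the second then tends
to $0$ with $z$.
\end{proof}

\subsection{The Hopf Argument in the Box}\label{ss.hopf}

\begin{lemma}\label{l.hopf}
The function $a$ is almost everywhere equal to a constant $\kappa$ on $B^u\times D$.
\end{lemma}

\begin{proof}
For $(x,y,z)\in Q$ and $n\ge0$, condition (ii) gives
$$
f^{n\ell}(A^{-n}x,\,y,\,z)=(x,\,g^n(y),\,C^nz),
$$
since the intermediate iterates under $f^\ell$ stay in $Q$. The function $\varphi^s$ is invariant
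and equals $\varphi^u$ almost everywhere, so
\begin{equation}\label{e.slabs}
\varphi^s(x,\,g^n(y),\,C^nz)=\varphi^u(A^{-n}x,\,y,\,z)\quad\text{for almost every }(x,y,z)\in Q.
\end{equation}
As $n\to\infty$, both $A^{-n}x$ and $C^nz$ tend to $0$ uniformly on $Q$. By Lemma~\ref{l.trace},
the right side of \eqref{e.slabs} tends to $b(y,z)$ in $L^1(Q)$. For the left side, we use that $g$
preserves Lebesgue measure on $D$:
$$
\int_Q\big|\varphi^s(x,g^n(y),C^nz)-a(x,g^n(y))\big|
=\int_Q\big|\varphi^s(x,y,C^nz)-a(x,y)\big|\longrightarrow0,
$$
again by Lemma~\ref{l.trace}. Therefore
\begin{equation}\label{e.key}
\int_Q\big|a(x,g^n(y))-b(y,z)\big|\,dx\,dy\,dz\longrightarrow0.
\end{equation}

Since $g$ is ergodic, the Ces\`aro means of the functions $a(x,g^n(y))$ converge in $L^1(Q)$ to
$\bar a(x)$, the mean of $a(x,\cdot)$ over $D$. By \eqref{e.key}, $\bar a(x)=b(y,z)$ for almost
every $(x,y,z)\in Q$. The two sides depend on different variables, so both equal a constant
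$\kappa$ almost everywhere. The integral in \eqref{e.key} is then $\int_Q|a(x,y)-\kappa|$ for every
$n$, and so it vanishes.
\end{proof}

\subsection{From the Box to the Manifold}\label{ss.spread}

Let $O$ be the largest open set on which $\varphi^s=\kappa$ almost everywhere. Call a smooth open
disk transverse to $\cW^s$, and of complementary dimension, \emph{good} if $\varphi^s=\kappa$
almost everywhere on it. We claim that $q\in O$ if and only if the leaf $\cW^s(q)$ meets a good
transversal.

To see this, fill a small neighborhood of $q$ with parallel transversals in a smooth chart. If
$q\in O$, then almost all of them are good by Fubini's theorem, and $\cW^s(q)$ meets all those that
pass close to $q$. Conversely, suppose that $\cW^s(q)$ meets a good transversal $T$. If the
neighborhood is small enough, stable holonomy maps each of the parallel transversals into $T$. By
Theorem~\ref{t.ac} they are all good, so $q\in O$ by Fubini's theorem.

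The claim shows that $O$ is a union of stable leaves. It is nonempty, because the interior of
$B^u\times D$, placed at $z=0$, is a good transversal by Lemma~\ref{l.hopf}. Since
$\varphi^u=\varphi^s$ almost everywhere, the same argument with $\varphi^u$ and $\cW^u$ shows that
$O$ is a union of unstable leaves. By accessibility, $O=M$. Thus the Birkhoff averages of every
continuous function are almost everywhere constant, and $f$ is ergodic. \qed

\end{document}
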